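\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section} \textwidth=5.45in
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Multiplicity and concentration of solutions for multiphase Allen--Cahn systems on manifolds with boundary via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number and the shape of the solutions of the system
$$
-\var\Delta u+\frac1\var\nabla W(u)=\lambda \ \ \mbox{in } M,\qquad \int_M u=v,
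$$
with Neumann or Dirichlet conditions. Here $M$ is a compact Riemannian manifold with boundary, $W$ is a potential with any number of wells, and $v$ and $\var$ are small. We bound the number of solutions from below in terms of the topology of $\partial M$ in the Neumann case, and of $M$ in the Dirichlet case. Coercive potentials of arbitrarily fast growth are allowed. This answers a problem posed by Andrade, Nardulli and Ponciano and two questions of Corona, Nardulli, Oliver-Bonafoux, Orlandi and Piccione.
\end{abstract}

\section{Introduction}

This paper deals with multiplicity and concentration for the problem
$$
\left\{
\begin{array}{l}
-\var\Delta u+\dfrac1\var\nabla W(u)=\lambda \ \ \mbox{in } M,\\[2mm]
\displaystyle\int_M u=v,
\end{array}
\right.\leqno{(P_\var)}
$$
under one of the boundary conditions
$$
(\mathrm N)\quad \partial_\nu u=0 \ \mbox{ on }\partial M,\qquad\qquad (\mathrm D)\quad u=0 \ \mbox{ on }\partial M.
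$$
Here $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $N\ge2$ with boundary. In case (D) the boundary may be empty. The data are $\var>0$ and $v\in\R^m$, and the unknowns are $u\in C^2(M,\R^m)$ and $\lambda\in\R^m$. The solutions are the equilibria of a mixture of $m+1$ phases, represented by the zeros of $W$, when the amount of each phase is prescribed.

Two particular cases of $(P_\var)$ have been studied with the barycenter method of Benci and Cerami \cite{BC}, also called the photography method.

\medskip
$a)$ When $m=1$, the energy converges to a multiple of the perimeter as $\var\to0$ \cite{Modica}, and the optimal droplets of small volume are close to balls or half-balls. Multiplicity was proved in \cite{BNP} for Euclidean domains and in \cite{BNOP} for closed manifolds. For manifolds with boundary, Corona, Nardulli, Oliver-Bonafoux, Orlandi and Piccione \cite{CNOOP} found $\cat(\partial M)+1$ solutions in case (N). In case (D) they found $\cat(M)$ solutions, and one more if $\cat(M)>1$. These theorems require $W$ to have subcritical growth.

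\medskip
$b)$ When $m\ge2$ and $\partial M=\emptyset$, the limit energy is a weighted perimeter of clusters \cite{Baldo}, whose minimizers are not known in general. The bound $\cat(M)+1$ was obtained for closed parallelizable manifolds in \cite{ACNPR}, and for any number of phases in \cite{ACNPP}. There $W$ is subcritical and the surface tensions satisfy strict triangle inequalities.

\medskip
The case of three or more phases on a manifold with boundary is raised as a question in \cite[Section 1]{CNOOP}. It is stated as an open problem in the recent survey of Andrade, Nardulli and Ponciano \cite[Section 6.1]{ANP}. The authors of \cite{CNOOP} also ask whether their theorems hold without subcritical growth, and they obtain partial results in that direction. We address both questions.

To state the hypotheses, we introduce the distance
$$
d(z,z')=\inf\Big\{\int_0^1\sqrt{2W(\gamma)}\,|\gamma'|:\ \gamma\in C^1([0,1],\R^m),\ \gamma(0)=z,\ \gamma(1)=z'\Big\}.
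$$
The function $W\in C^2(\R^m,[0,\infty))$ is assumed to satisfy the following conditions.
\begin{description}
\item[$(W_1)$] The zeros of $W$ are $z_0=0$ and the vectors $z_1,\dots,z_m$ of a basis of $\R^m$. The matrix $D^2W(0)$ is positive definite.
\item[$(W_2)$] $\displaystyle\liminf_{|z|\to\infty}W(z)/|z|^2>0$.
\item[$(W_3)$] With $\omega_{ij}=d(z_i,z_j)$, the following relation on $\{1,\dots,m\}$ is transitive:
$$
i\sim j\iff \omega_{ij}<\omega_{i0}+\omega_{0j}.
$$
\item[$(W_4)$] One of the following holds:

$(i)$ $|D^2W(z)|\le C(1+|z|^{p-2})$ for some $2\le p<2^*$, where $2^*=\frac{2N}{N-2}$, or $2^*=\infty$ if $N=2$;

$(ii)$ $\nabla W(z)\cdot z/|z|\to+\infty$ as $|z|\to\infty$.
\end{description}
By $(W_3)$, $\sim$ is an equivalence relation. Its equivalence classes will be called \emph{classes}. We write $z=\sum_i z^iz_i$ for $z\in\R^m$. We always assume $v^1,\dots,v^m\ge0$, and we put $\|v\|=v^1+\dots+v^m$.

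Let $\Sigma=\partial M$ in case (N) and $\Sigma=M$ in case (D). A droplet with several phases has an orientation as well as a position. Accordingly, let $\pi:\mathcal F\to\Sigma$ be the bundle of orthonormal frames of $\Sigma$ if $m\ge2$, and the identity of $\Sigma$ if $m=1$. We denote by $\ell$ the least number of closed sets covering $\mathcal F$ on each of which $\pi$ is homotopic to a constant. We denote by $k$ the rank of $\pi_*:H_*(\mathcal F)\to H_*(\Sigma)$, with coefficients in a fixed field.

Our main result is the following.

\begin{Th}\label{main}
Assume $(W_1)$--$(W_4)$ and let $\kappa>0$. There are $\delta,\rho>0$ such that the following statements hold whenever
$$
0<\|v\|<\delta\qquad\mbox{and}\qquad0<\var<\delta\|v\|^{1+1/N}.
$$
\begin{description}
\item[$(a)$] Problem $(P_\var)$ has at least $\ell$ nonconstant solutions $u$ with the following property. For each class $I$ there is $y\in\Sigma$ such that
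\begin{equation}\label{conc}
\sum_{i\in I}\int_{M\setminus B(y,\rho\|v\|^{1/N})}|u^i|\le\kappa\|v\|.
\end{equation}
\item[$(b)$] In case {\rm(N)} there is a further nonconstant solution. In case {\rm(D)} there is a further solution if $\ell\ge2$.
\item[$(c)$] If all the solutions are nondegenerate, there are at least $2k-1$ of them.
\end{description}
If $m=1$, or if $\Sigma$ is parallelizable, then $\ell=\cat(\Sigma)$ and $k$ is the sum of the Betti numbers of $\Sigma$.
\end{Th}

A solution is called nondegenerate if the second variation of the energy, on the admissible variations with zero mean, has trivial kernel.

\begin{Co}\label{euclid}
Let $M$ be the closure of a smooth bounded domain of $\R^N$, and let $W$, $v$, $\var$ be as in Theorem \ref{main}. The Dirichlet problem has at least $\cat(M)$ solutions, and one more if $M$ is not contractible. The Neumann problem has at least $\mathrm{cl}(\partial M)+2$ nonconstant solutions, where $\mathrm{cl}$ is the $\mathbb Z_2$ cup-length. If $N\le4$ it has at least $\cat(\partial M)+1$ nonconstant solutions. In both problems and for every $N$, statement $(c)$ holds with $k=\dim H_*(\Sigma;\mathbb Z_2)$.
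\end{Co}

Hypothesis $(W_3)$ is automatic for $m\le2$. It also holds, with a single class, under the strict triangle inequalities assumed in \cite{ANP}. Thus all the potentials considered in \cite{ANP} and \cite{CNOOP} are covered. Another example is
$$
W(z)=\prod_{i=0}^m|z-z_i|^2,
$$
where either $m\le2$ or the wells are the vertices of a regular simplex. For $m\ge2$ and $N\ge3$ this standard potential is not subcritical.

The main difficulty is to show that a state of low energy cannot split into distant droplets. In $\R^N$, two minimizing clusters can be brought into contact along a common supporting hyperplane. In a half-space they can only slide along the wall, and the first contact may occur at a singular point. We exclude such a contact by dimension reduction and a nonsmooth version of Frankel's intersection argument \cite{Frankel}. A related maximum principle for stationary varifolds is due to Ilmanen \cite{Ilmanen}. Our proof needs neither the smoothness nor the classification of minimizing clusters.

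To handle fast growth, we count the solutions of a truncated problem and then remove the truncation by an $L^\infty$ estimate. This scheme was used for Schr\"odinger and Kirchhoff equations in \cite{AF,FS}, following the penalization of del Pino and Felmer \cite{dPF}. Here the estimate depends on a bound for the multiplier $\lambda$.

Besides treating systems on manifolds with boundary, Theorem \ref{main} improves on \cite{ACNPR,ACNPP,CNOOP} in three respects.

$1$ - Under $(W_4)(ii)$ no upper bound on $W$ is needed, even for the solutions of high energy. The coercivity hypothesis of \cite{CNOOP} implies $(W_2)$ and $(W_4)(ii)$, so the growth question of that paper has a positive answer.

$2$ - For three phases no strict triangle inequality is needed. For more phases the strict inequalities are weakened to $(W_3)$. We also allow $\Sigma$ not to be parallelizable, although in that case we do not claim that $\ell=\cat(\Sigma)$ in general.

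$3$ - The constant $\delta$ does not depend on the ratios $v^i/v^j$, and the range of $\var$ is explicit. If $\var/\|v\|^{1+1/N}$ is large, the constant state has less energy than a droplet. So the exponent $1+1/N$ is the natural one; compare \cite{CCELM}.

\medskip
Section 2 introduces the truncated problem. In Section 3 we study the limit problem for clusters and count the solutions of the truncated problem. Section 4 contains the $L^\infty$ estimate and the proofs of Theorem \ref{main} and Corollary \ref{euclid}.

\section{The auxiliary problem}

Let $D=1+\max\omega_{ij}$. By $(W_2)$ we can fix $\alpha>0$ and $R>1$ such that
$$
W(z)\ge\alpha|z|^2\quad\mbox{and}\quad\min_{0\le i\le m}d(z,z_i)\ge D\qquad\mbox{for }|z|\ge R-1.
$$
We call $\widetilde W\in C^2(\R^m)$ \emph{admissible} if it satisfies $(W_4)(i)$, equals $W$ for $|z|\le R$, and satisfies $\widetilde W(z)\ge\alpha|z|^2$ for $|z|\ge R$. The auxiliary problem $(P_{\var,A})$ is $(P_\var)$ with an admissible $\widetilde W$ in place of $W$.

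Let $H=H^1(M,\R^m)$ in case (N) and $H=H^1_0(M,\R^m)$ in case (D). We consider
$$
J(u)=\int_M\Big(\frac\var2|\nabla u|^2+\frac1\var\widetilde W(u)\Big)\qquad\mbox{on}\qquad X=\Big\{u\in H:\int_Mu=v\Big\},
$$
and we write $X^b=\{u\in X:J(u)\le b\}$. If $|u|\le R$, then $J(u)$ does not depend on $\widetilde W$.

The Lipschitz functions $\phi_i=\min\{d(\cdot,z_i),D\}$ satisfy $\phi_i(z_j)=\omega_{ij}$ and are constant for $|z|\ge R-1$. Hence, for every admissible $\widetilde W$ and every $u\in H$,
\begin{equation}\label{mm}
|\nabla\phi_i(u)|\le\sqrt{2\widetilde W(u)}\,|\nabla u|\le\frac\var2|\nabla u|^2+\frac1\var\widetilde W(u)\quad\mbox{a.e.}
\end{equation}

\begin{Le}\label{ps}
The functional $J$ is nonnegative, is of class $C^2$, and satisfies the Palais--Smale condition on $X$. Its critical points are classical solutions of $(P_{\var,A})$.
\end{Le}

\pf The regularity of $J$ follows from $(W_4)(i)$. A bound on $J(u)$ gives a bound on $\|u\|_{H^1}$. On the functions of $H$ with zero mean we use the scalar product $\var\int\nabla w\cdot\nabla w'$. Since the growth is subcritical, the gradient of $J$ is then a compact perturbation of the identity, which gives the Palais--Smale condition. A critical point is a weak solution by the Lagrange multiplier rule, and it is classical by elliptic regularity. \fim

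\begin{Le}\label{const}
Let $\|v\|$ be small, independently of $\var$ and $\widetilde W$, and suppose that the constant $\bar u=v/|M|$ belongs to $X$. Then $J(\bar u)\ge c_0\|v\|^2/\var$, where $c_0>0$ depends only on $M$ and $W$. Moreover, for all small $s>0$,
$$
\inf\{J(u):u\in X,\ \|u-\bar u\|_{H^1}=s\}>J(\bar u).
$$
\end{Le}

\pf The first assertion follows from $D^2W(0)>0$. Fix $q\in(2,2^*)$. Since $\widetilde W$ is nonnegative, and convex near $0$, we have
$$
\widetilde W(\bar u+w)-\widetilde W(\bar u)-\nabla\widetilde W(\bar u)\cdot w\ge-C|w|^q\quad\mbox{for all }w\in\R^m.
$$
If $w=u-\bar u$, the linear term has zero integral. Therefore $J(u)-J(\bar u)\ge c_\var\|w\|_{H^1}^2-C_\var\|w\|_{H^1}^q$. \fim

\section{Multiplicity of solutions of the auxiliary problem}

\subsection{The limit problem}

A \emph{partition} of an open subset of $\R^N$ is a map $E$ with values in $\{0,\dots,m\}$ whose level sets $E_i$ have locally finite perimeter. We use the basic theory of traces and slices of such maps \cite{AFP}. At $\Hn$-almost every point of the jump set $S_E$ there are a normal $\nu$ and two traces $E^\pm$. Writing $\omega(i,j)=\omega_{ij}$, we define
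$$
\mu_E(A)=\int_{A\cap S_E}\omega(E^+,E^-)\,d\Hn.
$$
We denote by $K_E$ the closed essential support of $E$.

The triangle inequality gives $\omega_{ij}=\max_l|\omega_{il}-\omega_{jl}|$. Therefore, as in \cite{Baldo},
\begin{equation}\label{sup}
\mu_E\mbox{ is the least measure that dominates }|D\,\omega(E,l)|\mbox{ for }l=0,\dots,m.
\end{equation}
In particular $\mu_E(A)$ is lower semicontinuous under $L^1_{loc}$ convergence when $A$ is open.

If $EF=0$ a.e., then $E+F$ is a partition. Comparing traces, we obtain
\begin{equation}\label{sum}
\mu_{E+F}\le\mu_E+\mu_F.
\end{equation}
Equality holds if no nonzero value of $E$ is equivalent to a nonzero value of $F$.

Let $\Omega=\{x_N>0\}$ in case (N) and $\Omega=\R^N$ in case (D). A \emph{cluster} is a partition $E$ of $\Omega$ for which $V(E)=(|E_1|,\dots,|E_m|)$ and $P(E)=\mu_E(\Omega)$ are finite. For $a\in[0,\infty)^m$ we set
$$
c(a)=\inf\{P(E):V(E)=a\}.
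$$
A cluster is a \emph{minimizer} if $P(E)=c(V(E))$. Using disjoint balls we see that $c(a)\le C|a|^{(N-1)/N}$.

We shall use the density theorem for polyhedral partitions \cite{Baldo,BCG}. It states that a partition $E$ of a bounded Lipschitz domain $U$, with $\mu_E(U)<\infty$, is the $L^1$ limit of polyhedral partitions $E^n$ with values in the same set and with $\mu_{E^n}(U)\to\mu_E(U)$.

\begin{Le}\label{poly}
$(a)$ For each $a$ and each $\tau\in(0,1)$ there is a polyhedral cluster $E$ with bounded support and $P(E)\le c(a)+\tau$, such that $(1-\tau)a^i\le|E_i|<a^i$ if $a^i>0$, and $E_i=\emptyset$ if $a^i=0$.

$(b)$ We have $c(\sum_ja_j)\le\sum_jc(a_j)$ for every finite or convergent sum of vectors $a_j\in[0,\infty)^m$.
\end{Le}

\pf Take an almost minimizing cluster $F$ with $V(F)=a$, and let $Q_s=(-s,s)^N$. Choose $s$ so large that $\{F\ne0\}\setminus Q_{s-1}$ has small measure. Approximate $F$ in $Q_s\cap\Omega$ by a polyhedral partition $F'$. By Fubini's theorem there is $t\in(s-1,s)$ such that $\{F'\ne0\}\cap\partial Q_t$ has small area. Set $F'=0$ outside $Q_t$ and dilate by the factor $(1-\tau/2)^{1/N}$. If the approximations are fine enough, we obtain $(a)$.

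For $(b)$, apply $(a)$ to finitely many of the $a_j$ and place the resulting clusters side by side. The missing volumes are arbitrarily small, and we supply them by disjoint balls. \fim

The next lemma is a form of Almgren's volume-fixing argument; compare \cite[Chapter 29]{Maggi}.

\begin{Le}\label{fix}
For each $a\ne0$ there are $\Lambda,\delta_0>0$ such that
$$
c(a)\le P(G)+\Lambda|V(G)-a|
$$
for every cluster $G$ with $|V(G)-a|\le\delta_0$ and with $|G_i|=0$ whenever $a^i=0$.
\end{Le}

\pf We may assume $P(G)\le c(a)$. For $i\ge1$, the perimeter of $G_i$ in $\R^N$ is at most twice its perimeter in $\Omega$, so it is bounded in terms of $a$. Let $\varrho$ be a mollifier supported in $B_s$. For the indices with $a^i,a^j>0$, put
$$
A_{ij}=\int_{G_i}\varrho*1_{G_j}=\delta_{ij}|G_i|+O(s).
$$
We fix $s$ and $\delta_0$ so small that $A^{-1}$ is bounded independently of $G$. Define
$$
\theta=A^{-1}(a-V(G)),\qquad f=\sum_j\theta_j\,\varrho*1_{G_j},\qquad\Phi(x)=x+e_1\int_{-\infty}^{x_1}f(t,x_2,\dots,x_N)\,dt.
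$$
The primitive of $\varrho$ in $x_1$ has bounded gradient, and the volumes $|G_j|$ are bounded. Hence $|D\Phi-\mathrm{Id}|\le C|\theta|$. After reducing $\delta_0$, the map $\Phi$ is a diffeomorphism of $\Omega$. Its Jacobian is exactly $1+f$, so $G\circ\Phi^{-1}$ has volume vector $V(G)+A\theta=a$. Thus $c(a)\le(1+C|\theta|)P(G)$. \fim

We call a partition $E$ of $\R^N$ \emph{$(\Lambda,s_0)$-minimal} if
$$
\mu_E(B)\le\mu_G(B)+\Lambda|\{E\ne G\}|
$$
for every ball $B$ of radius less than $s_0$ and every competitor $G$. A competitor is a partition with $\{E\ne G\}\Subset B$ whose nonzero values are all taken by $E$ on sets of positive measure.

By Lemma \ref{fix}, a minimizer in $\R^N$ is $(\Lambda,s_0)$-minimal for some $\Lambda$ and $s_0$. The same holds for the even extension of a minimizer in the half-space. Indeed, the extension has no interface on $\{x_N=0\}$, and Lemma \ref{fix} applies to the restriction of a competitor to each of the two half-spaces.

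The following facts are classical for the usual perimeter \cite{Maggi}. We include the proof because our weights need not satisfy strict triangle inequalities.

\begin{Le}\label{blow}
Let $E$ be $(\Lambda,s_0)$-minimal and let $x\in K_E$.

$(a)$ There are positive constants $c,C,s_1$, independent of $x$, such that $|\{E\ne0\}\cap B_s(x)|\ge cs^N$ and $\mu_E(B_s(x))\le Cs^{N-1}$ for $s<s_1$.

$(b)$ If $t_n\to0^+$, a subsequence of $E^n=E(x+t_n\,\cdot)$ converges in $L^1_{loc}$ to a partition $E^\infty\not\equiv0$. This partition is $(0,\infty)$-minimal and homogeneous of degree zero, and $\mu_{E^n}\stackrel{*}{\rightharpoonup}\mu_{E^\infty}$.
\end{Le}

\pf Let $x=0$ and $w(s)=|\{E\ne0\}\cap B_s|>0$. Replacing $E$ by $0$ in $B_s$ gives $\mu_E(B_s)\le Cw'(s)+\Lambda w(s)$ for a.e. small $s$. This proves the upper bound. By the isoperimetric inequality,
$$
w^{(N-1)/N}\le C(\mu_E(B_s)+w')\le Cw'+C\Lambda w.
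$$
For small $s$ the last term can be absorbed. Integration then completes the proof of $(a)$.

By $(a)$ and compactness in $BV$, a subsequence of $E^n$ converges to some $E^\infty\not\equiv0$. We may assume that $\int_{\partial B_s}\omega(E^n,E^\infty)\to0$ for a.e. $s$. Let $G$ be a competitor for $E^\infty$. For a.e. large $s$ we compare $E^n$ with the partition equal to $G$ in $B_s$ and to $E^n$ outside. This gives
$$
\mu_{E^\infty}(B_s)\le\liminf_n\mu_{E^n}(B_s)\le\limsup_n\mu_{E^n}(B_s)\le\mu_G(B_s).
$$
So $E^\infty$ is $(0,\infty)$-minimal. The choice $G=E^\infty$, together with lower semicontinuity on open sets, gives the convergence of the measures.

It remains to prove homogeneity. Put $q(s)=\int_{S_E\cap\partial B_s}\omega(E^+,E^-)\,d\mathcal H^{N-2}$. Comparison with $z\mapsto E(sz/|z|)$ in $B_s$ gives
$$
(N-1)\mu_E(B_s)\le s\,q(s)+C\Lambda s^N
$$
for a.e. small $s$. By the coarea formula, for $s<t<s_0$,
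$$
\frac{\mu_E(B_t)}{t^{N-1}}-\frac{\mu_E(B_s)}{s^{N-1}}+C\Lambda(t-s)\ge\int_{B_t\setminus B_s}\frac{1-\sqrt{1-(\nu\cdot z/|z|)^2}}{|z|^{N-1}}\,d\mu_E(z).
$$
Hence $s^{1-N}\mu_E(B_s)$ has a limit as $s\to0$, and $s^{1-N}\mu_{E^\infty}(B_s)$ is constant. The same inequality for $E^\infty$, with $\Lambda=0$, shows that $\nu\cdot z=0$ almost everywhere on its jump set. Thus $z\cdot D1_{E^\infty_i}=0$ for every $i$, and $E^\infty$ is homogeneous. \fim

We also need a barrier principle. For $p\ne0$, let $\tr_{p^\perp}Y$ denote the trace of the restriction of a quadratic form $Y$ to $p^\perp$.

\begin{Le}\label{barrier}
Let $E$ be $(0,\infty)$-minimal. Let $S$ be an open convex set, possibly $\R^N$, with $\Hn(K_E\cap\partial S)=0$, and let $K$ be the essential support of $1_SE$. Suppose that $\psi\in C^2$, that $\psi|_K$ has a local minimum at $x\in K$, and that $p=\nabla\psi(x)\ne0$. Then $\tr_{p^\perp}D^2\psi(x)\ge0$.
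\end{Le}

\pf Suppose that the trace is negative. After adding a constant and a small multiple of $|\cdot-x|^2$, we may assume that $\psi(x)=0$ and that the minimum is strict. The unit field $\xi=\nabla\psi/|\nabla\psi|$ has negative divergence in a small ball $B$ centered at $x$. For small $t>0$, the set $K\cap\overline B\cap\{\psi\le t\}$ is contained in $B$. Put
$$
U=B\cap\{\psi<t\},\qquad w=1_S\,\omega(E,0).
$$
The traces of $E$ on $\partial S$ vanish, so $|Dw|(U)\le\mu_E(U\cap S)$. Replacing $E$ by $0$ in $U\cap S$ gives, for a.e. small $t$,
$$
\mu_E(U\cap S)\le\int_{B\cap\{\psi=t\}}w\,d\Hn.
$$
By the Gauss--Green formula,
$$
\int_Uw\operatorname{div}\xi=\int_{B\cap\{\psi=t\}}w\,d\Hn-\int_U\xi\cdot Dw\ge0.
$$
The left-hand side is negative because $x\in K$. This is a contradiction. \fim

We recall the theorem on sums \cite[Theorem 3.2]{CIL}, in the case of the zero function on two closed sets. A pair $(p,Y)$ is a \emph{jet} of a closed set $K$ at $x\in K$ if
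$$
p\cdot(z-x)+\tfrac12Y(z-x)\cdot(z-x)\ge o(|z-x|^2)\quad\mbox{as }z\to x,\ z\in K.
$$
A \emph{limiting jet} at $x$ is a limit of jets at points tending to $x$. Suppose that $\varphi$ is $C^2$ near $(x,y)$ and has a local minimum there relative to $K_1\times K_2$. Let $A=D^2\varphi(x,y)$. The theorem states that, for each $\tau>0$, there are limiting jets $(D_x\varphi,Y_1)$ of $K_1$ at $x$ and $(D_y\varphi,Y_2)$ of $K_2$ at $y$ such that
\begin{equation}\label{cil}
\begin{pmatrix}Y_1&0\\0&Y_2\end{pmatrix}\le A+\tau A^2.
\end{equation}

\begin{Prop}\label{contact}
Let $E$ and $F$ be partitions of $\R^N$, with $EF=0$ a.e., whose nonzero values all belong to one class. Suppose that $E$, $F$ and $E+F$ are $(\Lambda,s_0)$-minimal and that $\mu_{E+F}=\mu_E+\mu_F$. Then $K_E\cap K_F=\emptyset$.
\end{Prop}

\pf Suppose that there is a common point, and blow up the three partitions there. By Lemma \ref{blow} we obtain a pair of nonzero homogeneous partitions that satisfies the hypotheses with $(\Lambda,s_0)=(0,\infty)$. For such a pair, let $L$ be the largest linear subspace along which both partitions are translation invariant. We choose a pair with $\dim L$ maximal and denote it again by $(E,F)$.

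We claim that $K_E\cap K_F=L$. Indeed, let $x\notin L$ be a common point. By homogeneity,
$$
E(x+s(z+tx))=E\Big(x+\frac{sz}{1+st}\Big)
$$
for small $s$, and the same holds for $F$. So a blow-up at $x$ is invariant along $L+\R x$, which contradicts the choice of the pair.

Let $n_0=\dim L^\perp$. We have $n_0\ge1$, because $E$ and $F$ are nonzero and $EF=0$. The intersections $A_E$ and $A_F$ of $K_E$ and $K_F$ with the unit sphere of $L^\perp$ are nonempty, compact and disjoint.

\smallskip
\emph{Case $n_0=1$.} Then $E=i\ne0$ on one side of $L$ and $F=j\ne0$ on the other. The identity $\mu_{E+F}=\mu_E+\mu_F$ gives $\omega_{ij}=\omega_{i0}+\omega_{0j}$. This contradicts $i\sim j$.

\smallskip
\emph{Case $n_0=2$.} The set $A_E\cup A_F$ is disconnected, so its complement in the circle has at least two components. Choose two points that are not antipodal and lie in different components. The shorter arc between them meets $A_E\cup A_F$; say it meets $A_E$. The sum of $L$ and the open sector over this arc is, in suitable coordinates, a wedge $S=\{|x_2|<Cx_1\}$. We have $K_E\cap\partial S=L$, which is $\Hn$-null. The support of $1_SE$ is a nonempty closed cone contained in $\overline S$. On this cone $\psi=x_1-x_2^2$ has a local minimum at $0$. Since $\tr_{e_1^\perp}D^2\psi=-2$, this contradicts Lemma \ref{barrier}.

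\smallskip
\emph{Case $n_0\ge3$.} Choose $x\in A_E$ and $y\in A_F$ that maximize $\sigma=x\cdot y$. Then $\sigma<1$. Also $\sigma>-1$, because $K_E$ has positive measure and so $A_E$ has more than one point. Denote the projection on $L^\perp$ by a prime. The function
$$
\varphi(\xi,\zeta)=\sigma|\xi'||\zeta'|-\xi'\cdot\zeta'
$$
is nonnegative on $K_E\times K_F$, vanishes at $(x,y)$, and is smooth near that point. Its partial gradients there are $p=\sigma x-y\ne0$ and $q=\sigma y-x\ne0$.

Let $Y_1,Y_2$ be as in \eqref{cil}. Lemma \ref{barrier} with $S=\R^N$ applies to jets, after adding an arbitrarily small multiple of the identity. Passing to the limit, we get $\tr_{p^\perp}Y_1\ge0$ and $\tr_{q^\perp}Y_2\ge0$.

Choose an orthonormal basis $f_1,\dots,f_{N-2}$ of $\{x,y\}^\perp$ with $n_0-2$ vectors in $L^\perp$ and the others in $L$. Adding $x$ gives an orthonormal basis of $p^\perp$, and adding $y$ gives one of $q^\perp$. We evaluate \eqref{cil} on the vectors $(x,y)$ and $(f_l,f_l)$ and add the results.

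The function $\varphi$ vanishes along the direction $(x,y)$, and also along $(f_l,f_l)$ when $f_l\in L$. When $f_l\in L^\perp$ we have $\varphi(x+tf_l,y+tf_l)=(\sigma-1)t^2$. Therefore
$$
0\le\tr_{p^\perp}Y_1+\tr_{q^\perp}Y_2\le2(n_0-2)(\sigma-1)+C\tau.
$$
This is false for small $\tau$. \fim

We can now prove the strict subadditivity that prevents splitting.

\begin{Th}\label{strict}
Let $E$ and $F$ be nonzero clusters whose nonzero values all belong to one class. Then
$$
c(V(E)+V(F))<P(E)+P(F).
$$
\end{Th}

\pf Suppose not. By Lemma \ref{poly}$(b)$, both clusters are minimizers and $P(E)+P(F)=c(V(E)+V(F))$. Their volumes are finite, so Lemma \ref{blow}$(a)$ shows that $K_E$ and $K_F$ are compact.

We may assume that $0\in K_E\cap K_F$. In the half-space, we first move each cluster toward $\partial\Omega$ until its support touches $\partial\Omega$. This preserves the volumes and does not increase $P$. We then translate parallel to $\partial\Omega$.

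Let $t_*$ be the largest $t\ge0$ for which $K_E$ meets $K_F+te_1$, and replace $F$ by $F(\cdot-t_*e_1)$. The supports now meet. Moreover $EF=0$ a.e., by the continuity of translations in $L^1$. By \eqref{sum},
$$
c(V(E)+V(F))\le P(E+F)\le P(E)+P(F)=c(V(E)+V(F)).
$$
So $E+F$ is a minimizer and $\mu_{E+F}=\mu_E+\mu_F$. This contradicts Proposition \ref{contact}, applied to the even extensions in the case of the half-space. \fim

\subsection{Technical results}

In the rest of this section we fix sequences $v_n$ and $\var_n$. We put
$$
r_n=\|v_n\|^{1/N},\qquad\eta_n=\var_n/r_n,\qquad a_n=r_n^{-N}(v_n^1,\dots,v_n^m),
$$
and we assume that
\begin{equation}\label{regime}
r_n\to0,\qquad\eta_nr_n^{-N}\to0,\qquad a_n\to a.
\end{equation}
Let $W_n$ be any admissible potentials, and let $J_n$ and $X_n$ be the corresponding functionals and constraint sets. In the metric $g_n=r_n^{-2}g$ we have
\begin{equation}\label{scale}
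r_n^{1-N}J_n(u)=\int_M\Big(\frac{\eta_n}2|\nabla u|^2_{g_n}+\frac{W_n(u)}{\eta_n}\Big)d\mathrm{vol}_{g_n},\qquad\int_Mu^i\,d\mathrm{vol}_{g_n}=a_n^i.
\end{equation}

\begin{Le}\label{photo}
There are a map $h:\Sigma\to\Sigma$ homotopic to the identity and, for large $n$, continuous maps $\Upsilon_n:\mathcal F\to X_n$ independent of $W_n$, with $|\Upsilon_n(f)|\le R$. Uniformly in $f\in\mathcal F$, they satisfy
$$
r_n^{1-N}J_n(\Upsilon_n(f))\le c(a)+o(1),\qquad r_n^{-N}\int_M\dist\big(x,h(\pi f)\big)\,|\Upsilon_n(f)|\to0.
$$
\end{Le}

\pf Fix $\tau\in(0,1)$. We first construct Lipschitz maps $U_n:\overline\Omega\to\overline B_R$, supported in a fixed ball, such that $\int_\Omega U_n^i=a_n^i$ and
\begin{equation}\label{flat}
\limsup_n\int_\Omega\Big(\frac{\eta_n}2|\nabla U_n|^2+\frac{W(U_n)}{\eta_n}\Big)\le c(a)+C\tau^{(N-1)/N},
\end{equation}
with $C$ independent of $\tau$.

Let $E$ be the cluster of Lemma \ref{poly}$(a)$. For $\tau'\in(0,1)$, choose Lipschitz paths $\gamma_{ij}:[-T,T]\to\R^m$ from $z_i$ to $z_j$ with
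$$
\int_{-T}^T\Big(\frac12|\gamma_{ij}'|^2+W(\gamma_{ij})\Big)\le\omega_{ij}+\tau'.
$$
They are obtained by running along almost shortest paths with speed slightly larger than $\sqrt{2W}$. They stay in $B_R$ by the choice of $R$.

Let $Z$ be the union of the relative boundaries of the faces of $E$. If $C_1$ is large, the $T\eta_n$-neighborhoods of distinct faces are at least $\eta_n$ apart outside the $C_1\eta_n$-neighborhood of $Z$. In that region, put $U_n=\gamma_{ij}(s/\eta_n)$ at signed distance $s\in[-T\eta_n,T\eta_n]$ from a face between $E_i$ and $E_j$. Put $U_n=z_i$ at its remaining points in $E_i$. This map has Lipschitz constant $O(1/\eta_n)$. We extend it to $\overline\Omega$ with the same constant and project on $\overline B_R$.

The neighborhood of $Z$ has volume $O(\eta_n^2)$. So, for $\tau'$ small, the energy of $U_n$ is at most $P(E)+\tau+O(\eta_n)$. Moreover $\int U_n^i=|E_i|+O(\eta_n)$.

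For large $n$ we have $a_n^i-|E_i|\in[0,2\tau]$. Away from the support already used, take disjoint balls $B_{s_i}(x_i)\subset\Omega$ with these volumes. On them we put
$$
U_n(x)=z_i\min\{1,(s_i-|x-x_i|)/\eta_n\}.
$$
This adds at most $C\tau^{(N-1)/N}$ to the energy. The error in $\int U_n$ is now a vector of size $O(\eta_n)$. We cancel it by subtracting this vector times a fixed smooth function of integral one, supported where $U_n=0$. Since $W(z)\le C|z|^2$ near $0$, this adds $O(\eta_n)$ to the energy. Thus \eqref{flat} holds.

If $m=1$, then $a_n=a=1$, and $c(1)$ is attained by a ball or a half-ball centered at $0$. In this case we use that set in place of $E$, together with a radial correction. Then $U_n$ is radial.

We now transplant $U_n$ to $M$. In case (N), let $h$ be the identity. To a frame $f$ of $\partial M$ we associate the Fermi chart $\Phi_f$ that it determines. In case (D), let $h$ be a smooth embedding of $M$ into its interior, isotopic to the identity. We let $\Phi_f$ be the normal chart determined by the orthonormalization of $dh(f)$.

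Let $j_f$ be the volume density in the chart $\Phi_f$. The map
$$
\Theta_f(x)=\Big(N\int_0^1j_f(tx)\,t^{N-1}dt\Big)^{1/N}x
$$
preserves rays, has Jacobian $j_f$, and satisfies $D\Theta_f(0)=\mathrm{Id}$. Hence $\Psi_f=\Phi_f\circ\Theta_f^{-1}$ is a volume-preserving chart on a neighborhood of $0$ in $\overline\Omega$ that does not depend on $f$. In this chart the metric is $\delta_{ij}+O(|x|)$.

Define $\Upsilon_n(f)=U_n(\Psi_f^{-1}(\cdot)/r_n)$, extended by zero. This function belongs to $X_n$ and depends continuously on $f$. When $U_n$ is radial, it depends only on the base point of the frame. By \eqref{scale}, its rescaled energy satisfies the bound \eqref{flat}. It is supported within distance $O(r_n)$ of $h(\pi f)$, which gives the second estimate of the lemma. We conclude by letting $\tau=\tau_n\to0$ slowly enough. \fim

The next result is a concentration-compactness principle for the whole low sublevel.

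\begin{Prop}\label{cc}
Let $u_n\in X_n$ satisfy $r_n^{1-N}J_n(u_n)\le c(a)+o(1)$. Then $r_n^{-N}\int_M|u_n|$ is bounded. Along a subsequence, for each class $I$ there are points $y_n\in\Sigma$ such that
$$
r_n^{-N}\sum_{i\in I}\int_{M\setminus B(y_n,\rho_nr_n)}|u_n^i|\to0\qquad\mbox{whenever }\rho_n\to\infty.
$$
\end{Prop}

\pf In case (D) we extend $u_n$ by zero to a closed Riemannian manifold that contains $M$, and we work on that manifold. Throughout the proof, lengths, volumes and perimeters refer to $g_n$.

\smallskip
\emph{Step 1: reduction to partitions.} Let $\omega_*=\min_{i\ne j}\omega_{ij}>0$. By \eqref{mm} and the coarea formula, there are $t_n\in(\omega_*/4,\omega_*/2)$ for which the disjoint sets
$$
G^n_i=\{\phi_i(u_n)<t_n\},\qquad i=1,\dots,m,
$$
have bounded perimeters. Let $G^n=i$ on $G_i^n$ and $G^n=0$ elsewhere.

Let $\tau>0$ be small. If $|u_n-z_i|<\tau$ for some $i\in\{0,\dots,m\}$, then $G^n=i$. Outside the balls $B_\tau(z_1),\dots,B_\tau(z_m)$ we have $W_n(z)\ge c_\tau|z|^2$. Consequently
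$$
|u_n-z_{G^n}|\le\tau1_{\{G^n\ne0\}}+C_\tau\sqrt{W_n(u_n)}.
$$
By the Cauchy--Schwarz inequality, \eqref{scale} and \eqref{regime},
$$
\int\sqrt{W_n(u_n)}\le C(\eta_nr_n^{-N})^{1/2}\to0.
$$
Taking coordinates in the basis $z_1,\dots,z_m$, we find
$$
\sum_i\big||G_i^n|-a_n^i\big|\le C\tau\sum_i|G_i^n|+o(1).
$$
So the volumes $|G_i^n|$ are bounded. Since $\tau$ is arbitrary,
\begin{equation}\label{l1}
\|u_n-z_{G^n}\|_{L^1}\to0,\qquad|G_i^n|\to a^i.
\end{equation}
In particular the first assertion holds.

\smallskip
\emph{Step 2: decomposition.} Cover the manifold by unit balls $B_l$ whose doubles have bounded overlap. Put $w_l=|\{G^n\ne0\}\cap B_l|$, and number the balls so that $w_l$ is nonincreasing. The local Sobolev inequality in $BV$ holds with a uniform constant, also at the boundary. Summing it over the balls gives $\sum_lw_l^{(N-1)/N}\le C$. Hence
\begin{equation}\label{tail}
w_l\le Cl^{-N/(N-1)}.
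\end{equation}

Pass to a subsequence along which the distances between the centers, and from each center to the boundary, converge in $[0,\infty]$. Group the indices $l$ whose centers stay at bounded distance from each other. Choose one center $y_n^j$ in each of these countably many groups. If $y_n^j$ stays at bounded distance from the boundary, replace it by the nearest boundary point and use Fermi coordinates. Otherwise use normal coordinates.

In these coordinates the metrics converge locally to the Euclidean one. By a diagonal argument, $G^n$ converges in $L^1$ on bounded sets to a partition $E^j$ of a domain $\Omega^j$. This domain is the half-space in the first case and $\R^N$ in the second. The points $y_n^j$ diverge from each other, and the bound \eqref{tail} is summable. Therefore
\begin{equation}\label{vol}
\sum_j|E^j_i|=a^i,\qquad i=1,\dots,m.
\end{equation}

By \eqref{l1}, $\phi_l(u_n)\to\omega(E^j,l)$ locally in $L^1$ in the $j$-th chart. By \eqref{mm} and \eqref{sup}, every weak limit of the energy densities in that chart dominates $\mu_{E^j}$. Thus
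\begin{equation}\label{en}
\sum_j\mu_{E^j}(\Omega^j)\le c(a).
\end{equation}

\smallskip
\emph{Step 3: no splitting.} Write each $E^j$ as the sum, over the classes $I$, of the parts $E^j1_{\{E^j\in I\}}$. By the case of equality in \eqref{sum}, this does not change the total energy. Discard the parts that vanish.

In case (N), cut every part defined on $\R^N$ by a hyperplane that leaves positive volume on both sides. After rigid motions, the two halves are clusters in $\Omega$. This operation does not increase the total energy.

By \eqref{vol} and \eqref{en}, we obtain countably many nonzero clusters $F^l$ in $\Omega$, each associated with one class, such that
$$
\sum_lV(F^l)=a,\qquad\sum_lP(F^l)\le c(a).
$$
Take any two of them, say $F^1$ and $F^2$. Lemma \ref{poly}$(b)$ gives
$$
c(a)\le c(V(F^1)+V(F^2))+\sum_{l\ge3}P(F^l),
$$
so $P(F^1)+P(F^2)\le c(V(F^1)+V(F^2))$. By Theorem \ref{strict}, their classes are different.

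Hence each class $I$ with $\sum_{i\in I}a^i>0$ occurs in exactly one $E^j$. In case (N) the corresponding part cannot have been cut, so $y_n^j\in\partial M$. In case (D) the point $y_n^j$ stays at bounded distance from $M$, and we may move it into $M$. The conclusion for $I$ now follows from \eqref{l1} and \eqref{vol}, with $y_n=y_n^j$. If $\sum_{i\in I}a^i=0$, it follows from \eqref{l1} with any choice of $y_n$. \fim

\subsection{Multiplicity of solutions for $(P_{\var,A})$}

Fix $f_0\in\mathcal F$. Let $u_n^*=v_n/|M|$ in case (N) and $u_n^*=\Upsilon_n(f_0)$ in case (D). We define
$$
b_n=\max_{\mathcal F}J_n\circ\Upsilon_n,\qquad b_n'=b_n+r_n^N,
$$
$$
b_n^*=b_n'+\max_{f\in\mathcal F,\ 0\le t\le1}J_n\big((1-t)\Upsilon_n(f)+tu_n^*\big).
$$
The functions involved are bounded by $R$. Therefore \emph{these three levels do not depend on the potentials $W_n$}. By the definition of $b_n^*$, the map $\Upsilon_n$ is homotopic to a constant in $X_n^{b_n^*}$.

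\begin{Th}\label{aux}
Assume \eqref{regime}, and let $\kappa>0$ and $\rho_n\to\infty$. For large $n$, statements $(a)$, $(b)$ and $(c)$ of Theorem \ref{main} hold with $\rho=\rho_n$, provided that ``solution'' means ``critical point of $J_n$ in $X_n^{b_n^*+1}$''.
\end{Th}

\pf By Lemma \ref{photo}, $r_n^{1-N}b_n'\le c(a)+o(1)$. So Proposition \ref{cc} applies to every choice of $u_n\in X_n^{b_n'}$, along any subsequence. It follows that, for large $n$, every element of $X_n^{b_n'}$ has the concentration property \eqref{conc}. By Lemma \ref{const} and \eqref{regime}, this sublevel contains no constant.

Embed $M$ in a Euclidean space, and let $\Pi$ be a retraction of a neighborhood of $\Sigma$ onto $\Sigma$. Fix a class $I$ with $\sum_{i\in I}a^i>0$. The barycenter
$$
\beta_n(u)=\Big(\sum_{i\in I}v_n^i\Big)^{-1}\int_Mx\sum_{i\in I}u^i(x)
$$
is continuous on $X_n$. Proposition \ref{cc}, with radii $r_n^{1/2}$, shows that $\dist(\beta_n(u),\Sigma)\to0$ uniformly for $u\in X_n^{b_n'}$. Lemma \ref{photo} shows that $\beta_n\circ\Upsilon_n\to h\circ\pi$ uniformly. Thus, for large $n$, the composition
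\begin{equation}\label{diagram}
\mathcal F\stackrel{\Upsilon_n}{\longrightarrow}X_n^b\stackrel{\Pi\circ\beta_n}{\longrightarrow}\Sigma
\end{equation}
is well defined and homotopic to $\pi$ for every $b\in[b_n,b_n']$.

$(a)$ Suppose that a closed set is contractible in $X_n^{b_n}$. By \eqref{diagram}, $\pi$ is homotopic to a constant on its preimage under $\Upsilon_n$. Hence $\cat(X_n^{b_n})\ge\ell$. A $C^1$ functional that is bounded below and satisfies the Palais--Smale condition has at least $\cat(X^b)$ critical points in $X^b$ \cite[Chapter 5]{Willem}. By Lemma \ref{ps}, $J_n$ therefore has at least $\ell$ critical points in $X_n^{b_n}$.

$(b)$ In case (N) we have $J_n(u_n^*)>b_n'$. By Lemma \ref{const}, the mountain pass theorem applies to the paths from $u_n^*$ to $\Upsilon_n(f_0)$. It gives a critical value in $(J_n(u_n^*),b_n^*]$. A corresponding critical point is not constant, since $u_n^*$ is the only constant in $X_n$.

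In case (D), suppose that $[b_n',b_n^*]$ contains no critical value. Then $X_n^{b_n^*}$ retracts onto $X_n^{b_n'}$, so $\Upsilon_n$ is homotopic to a constant in $X_n^{b_n'}$. By \eqref{diagram}, this forces $\ell=1$.

$(c)$ By nondegeneracy and the Palais--Smale condition, there are finitely many critical points in $X_n^{b_n^*+1}$. Choose regular values $b\in[b_n,b_n']$ and $b^*\in[b_n^*,b_n^*+1]$. By \eqref{diagram}, the image of $(\Upsilon_n)_*$ in $H_*(X_n^b)$ has dimension at least $k$. Its image in $H_*(X_n^{b^*})$ has dimension one. The exact sequence of the pair then gives
$$
\dim H_*(X_n^b)\ge k,\qquad\dim H_*(X_n^{b^*},X_n^b)\ge k-1.
$$
By the Morse inequalities \cite{Chang}, there are at least $k$ critical points below the level $b$, and at least $k-1$ between $b$ and $b^*$. \fim

\section{Proof of Theorem \ref{main}}

It remains to choose the admissible potential so that the critical points found above solve the original problem. The point is that $\lambda$ can be estimated with a test function that vanishes where $|u|$ is large.

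\begin{Le}\label{linf}
For all $\var>0$, $v\in\R^m$ and $b>0$ there is an admissible potential $\widetilde W$ with the following property. If $u\in X^b$ is a critical point of $J$, then $\widetilde W$ and $W$ agree up to second order on the range of $u$.
\end{Le}

\pf Under $(W_4)(i)$ we take $\widetilde W=W$. Assume now $(W_4)(ii)$.

Fix a smooth function $\zeta\not\equiv0$, with $0\le\zeta\le1$ and compact support in the interior of $M$. Choose $T_1\ge R$ such that $\var b/(\alpha T_1^2)\le\frac12\int_M\zeta$. Let $\chi\in C_c^\infty(B_{2T_1})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{T_1}$.

Consider any admissible $\widetilde W$ that equals $W$ on $B_{2T_1}$. Let $u\in X^b$ be a critical point, with multiplier $\lambda$. Then $|\{|u|>T_1\}|\le\var b/(\alpha T_1^2)$, so $\int_M\zeta\chi(u)\ge\frac12\int_M\zeta$. We test the equation with $\zeta\chi(u)e$, where $e$ is a unit vector with $\lambda\cdot e=|\lambda|$. This gives
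$$
\frac{|\lambda|}2\int_M\zeta\le C\var\int_M\big(|\nabla u|^2+|\nabla u|\big)+\frac{|M|}\var\max_{|z|\le2T_1}|\nabla W(z)|.
$$
Since $\var\int_M|\nabla u|^2\le2b$, we obtain $|\lambda|\le\Lambda_1$, where $\Lambda_1$ does not depend on $\widetilde W$ or $u$.

By $(W_4)(ii)$ there is $T\ge2T_1$ such that $\nabla W(z)\cdot z/|z|>\var\Lambda_1$ for $|z|\ge T$. Fix $A>\max\{\alpha,\var\Lambda_1\}$. Choose smooth nondecreasing functions $\vartheta$ and $Q$ on $[0,\infty)$ such that
$$
\begin{array}{ll}
\vartheta(s)=s\ \mbox{ for }s\le T+1,\quad&\vartheta\mbox{ is constant for }s\ge T+2,\\[1mm]
Q(s)=0\ \mbox{ for }s\le T,&Q(s)=As^2\ \mbox{ for }s\ge T+1.
\end{array}
$$
We define
$$
\widetilde W(z)=W\Big(\vartheta(|z|)\frac z{|z|}\Big)+Q(|z|).
$$
This function equals $W$ on $\overline B_T$ and has bounded second derivatives. It is at least $\alpha|z|^2$ for $|z|\ge R$. So it is admissible, and the bound $|\lambda|\le\Lambda_1$ applies to it. Moreover,
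$$
\nabla\widetilde W(z)\cdot\frac z{|z|}>\var\Lambda_1\quad\mbox{for }|z|\ge T.
$$

Let $u\in X^b$ be a critical point, and test the equation with $(|u|-T)^+u/|u|\in H$. The map $z\mapsto(|z|-T)^+z/|z|$ is Lipschitz and is the gradient of a convex function. So the term containing $\nabla u$ is nonnegative, and
$$
\int_{\{|u|>T\}}\Big(\frac1\var\nabla\widetilde W(u)-\lambda\Big)\cdot\frac u{|u|}\,(|u|-T)\le0.
$$
The integrand is positive. Hence $|u|\le T$ on $M$, which proves the lemma. \fim

\subsection{Proof of Theorem \ref{main}}

Suppose that no $\delta$ and $\rho$ exist for some $\kappa>0$. Taking $\delta=1/n$ and $\rho=n$, we obtain $v_n$ and $\var_n$ for which one of the statements $(a)$, $(b)$, $(c)$ fails. Since $\eta_nr_n^{-N}=\var_n\|v_n\|^{-1-1/N}$, a subsequence satisfies \eqref{regime}.

The levels $b_n^*$ do not depend on the admissible potentials. We may therefore choose $W_n$ by Lemma \ref{linf}, with $b=b_n^*+1$. Then every critical point of $J_n$ in $X_n^{b_n^*+1}$ is a classical solution of $(P_{\var_n})$, and it has the same second variation in both problems. By Theorem \ref{aux}, the three statements hold for large $n$. This is a contradiction.

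Finally, if $m=1$ or $\Sigma$ is parallelizable, then $\pi$ has a continuous section. So $\pi_*$ is onto. Pulling back coverings by $\pi$ and by the section gives $\ell=\cat(\Sigma)$. \fim

\subsection{Proof of Corollary \ref{euclid}}

Since $M$ is parallelizable, the assertions about the Dirichlet problem follow from Theorem \ref{main}. The same is true of the Neumann problem when $m=1$.

Let $\Sigma=\partial M$ and $m\ge2$. The bundle of oriented frames of $\Sigma$ is the pullback of $SO(N)\to S^{N-1}$ by the Gauss map. The restriction map $H^*(SO(N);\mathbb Z_2)\to H^*(SO(N-1);\mathbb Z_2)$ is onto. By the Leray--Hirsch theorem, $\pi^*$ is therefore injective with $\mathbb Z_2$ coefficients. This gives $k=\dim H_*(\Sigma;\mathbb Z_2)$.

By the definition of $\ell$, the pullback under $\pi$ of any product of $\ell$ classes of positive degree vanishes. Hence $\ell\ge\mathrm{cl}(\Sigma)+1$. The same argument applies to each component of $\Sigma$, and both $\ell$ and $\cat(\Sigma)$ are additive over the components.

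If $N=3$, the components are closed orientable surfaces, for which $\cat=\mathrm{cl}+1$. If $N=2$ or $N=4$, they are circles or closed orientable $3$-manifolds, which are parallelizable. In all three cases $\ell=\cat(\partial M)$. The corollary now follows from statements $(a)$ and $(b)$ of Theorem \ref{main}. \fim

\end{document}
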